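\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pf}{\noindent{\bf Proof.}\ \ }
\newcommand{\epf}{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}
\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\HS}{{\rm HS}}
\newcommand{\id}{{\it id}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{John decompositions: selection by a maximal determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of R.~Vershynin's theorem on selecting a large,
  well conditioned part of a decomposition $\id = \sum x_j \otimes x_j$.
  The part is chosen in one step, by maximizing a product of two
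  determinants, and the only tool is the Schur complement.
  The argument also recovers the bounds of P.~Youssef. A variant of it
  lowers the equivalence constant from order $\e^{-2}$
  to order $\e^{-3/2} \sqrt{\log (2/\e)}$.
\end{abstract}


\section{Introduction}

The purpose of this note is to show that a good part of a John
decomposition can be obtained as the solution of an elementary
extremal problem.

Let $\id = \sum x_j \otimes x_j$ on $l_2^n$, and let $T$ be an operator
of norm one. R.~Vershynin \cite{V} proved that one can select
$(1-\e)\|T\|_\HS^2$ of the vectors $Tx_j$ so that

\begin{itemize}
\item they are $C(\e)$-equivalent to an orthogonal basis;
\item none of them is much shorter, relative to $x_j$, than the average.
\end{itemize}

\noindent The precise statement is Theorem \ref{main} below. It is the
source of the results of \cite{V} on contact points, Dvoretzky-Rogers
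lemmas and embeddings of the cube. Its original proof iterates the
restricted invertibility principle of J.~Bourgain and L.~Tzafriri
\cite{B-Tz} together with a restriction theorem of B.~Kashin and
L.~Tzafriri.

Equivalence to an orthogonal basis consists of a lower and an upper
estimate. For the lower one alone there are the barrier argument of
D.~Spielman and N.~Srivastava \cite{S-S} and the interlacing polynomials
of A.~Marcus, D.~Spielman and N.~Srivastava \cite{M-S-S}.
A short argument of S.~Chr\'etien and S.~Darses \cite{C-D} gives both
estimates, but loses a logarithmic factor in the number of vectors.
The simplest proof of the full equivalence known to us, and the closest
earlier work, is due to P.~Youssef \cite{Y}. It gives $C(\e)$ of order
$\e^{-2}$ by merging the methods of \cite{S-S} and \cite{B-S-S}.
There a weighted sum of rank one operators is built term by term between
two moving barriers. Two potentials and the mass of the kernel are
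controlled at each step, and in the end the weights are estimated
and removed.

The proof below needs no iteration, no moving barriers and no reweighting.
Let $G_\s$ be the Gram matrix of the normalized vectors $Tx_j$, $j \in \s$.
Among the sets $\s$ for which the spectrum of $G_\s$ lies in $(1/b, b)$,
we take one that maximizes
$$
  \lambda^{|\s|} \, \det (G_\s - b^{-1} I) \, \det (b I - G_\s)
$$
for suitable constants $b$ and $\lambda$. This set is well conditioned by
definition, so only its size is in question. Since deleting an index does
not increase the product, the traces of the two inverse matrices are at
most a constant times $|\s|$. Since adding an index does not increase it
either, $\|T\|_\HS^2$ is at most $|\s|$ plus a small multiple of these
traces, up to a factor close to one. This is the whole argument.

Several of the ingredients have a history. Maximizing a volume is the idea
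of Auerbach's lemma. In restricted invertibility it was used by A.~Naor and
P.~Youssef \cite{N-Y}, to find vectors each of which is far from the span
of the others; a separate argument is then needed to bound the least
singular value. Traces of resolvents, and the averaging over all candidate
vectors, are central in \cite{B-S-S}, \cite{S-S} and \cite{Y}.
The weight $\det(I+X)\det(I-X)$, handled by Schur complements, stands in
for the operator norm in the work of E.~Akbas and S.~Sra \cite{A-S} on the
matrix Spencer conjecture. Discarding the short vectors at the outset is
taken from \cite{V}. What appears to be new is that the maximizer of the
shifted determinants already solves the selection problem.

In \S\ref{SecPrelim} we fix the notation and recall two facts of linear
algebra. The theorem is proved in \S\ref{SecMain}. The remaining sections
are complements: \S\ref{SecInvert} compares the constants with those of
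\cite{S-S} and \cite{Y}, and \S\ref{SecConst} improves the dependence
on $\e$.


\section{Preliminaries}                                    \label{SecPrelim}

We work with real scalars; the complex case needs only notational changes.
The norm $\|\cdot\|$ is the euclidean one, and $x \otimes x$ is the
operator $z \mapsto \ip{z}{x} x$. For symmetric matrices, $M \le N$ means
that $N - M$ is positive semidefinite. The empty matrix is regarded as
positive definite, with determinant $1$.

Systems $(y_j)$ and $(z_j)$ are {\em $K$-equivalent} if the map
$y_j \mapsto z_j$ extends to an isomorphism $S$ of their spans with
$\|S\| \|S^{-1}\| \le K$. Suppose the Gram matrix $G$ of the normalized
vectors $y_j / \|y_j\|$ satisfies $aI \le G \le bI$ with $a > 0$. Then
$(y_j)$ is $\sqrt{b/a}$-equivalent to the orthogonal basis
$(\|y_j\| e_j)$.

\begin{lemma}                                                   \label{hs}
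  If $\id = \sum x_j \otimes x_j$ on $l_2^n$ and $\|T\| \le 1$, then
  $$
  \sum \|x_j\|^2 = n, \qquad \sum \|Tx_j\|^2 = \|T\|_\HS^2, \qquad
  \sum Tx_j \otimes Tx_j \le \id.
  $$
\end{lemma}

\pf
We have $\sum Tx_j \otimes Tx_j = TT^* \le \id$. The two equalities follow
by computing the traces of $\id$ and of $TT^*$.
\epf

The second fact is the Schur complement formula.

\begin{lemma}                                                \label{Schur}
  Let $M$ be a positive definite matrix.

  (a) Let $M' = \begin{pmatrix} M & v \\ v^* & 1 \end{pmatrix}$ and
  $p = \ip{M^{-1}v}{v}$. Then $\det M' = (1-p) \det M$, and $M'$ is
  positive definite if $p < 1$.

  (b) Suppose $M$ has ones on the diagonal, and let $M_i$ be $M$ with the
  $i$-th row and column deleted. Then
  $(M^{-1})_{ii} = \det M_i / \det M \ge 1$.
\end{lemma}

\pf
For $S = \begin{pmatrix} I & -M^{-1}v \\ 0 & 1 \end{pmatrix}$ we have
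$S^* M' S = \begin{pmatrix} M & 0 \\ 0 & 1-p \end{pmatrix}$, which gives
(a). In (b), the equality is Cramer's rule, and the inequality is (a)
applied to $M_i$.
\epf


\section{The main result}                                    \label{SecMain}

Here is Theorem 3.1 of \cite{V}, with explicit constants. (For $\e \ge 1$
the empty set would do.)

\begin{theorem} (R.~Vershynin).                               \label{main}
  Suppose $\id = \sum x_j \otimes x_j$ on $l_2^n$, $\|T\| = 1$ and
  $0 < \e < 1$. Then some set of indices $\s$ with
  $|\s| \ge (1-\e) \|T\|_\HS^2$ has the following properties:

  (i) $(Tx_j)_{j \in \s}$ is $C(\e)$-equivalent to an orthogonal basis
      of $l_2^\s$, where $C(\e) = 2 + 16/\e^2$;

  (ii) $\|Tx_j\| \ge \frac12 \sqrt{\e} \,
       \frac{\|T\|_\HS}{\sqrt{n}} \, \|x_j\|$ for every $j \in \s$.
\end{theorem}

\pf
Write $h = \|T\|_\HS^2$, $y_j = Tx_j$ and $t = \e/4$. By Lemma \ref{hs},
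the indices with $\|y_j\|^2 \le t \frac{h}{n} \|x_j\|^2$ contribute at most
$th$ to the sum $\sum \|y_j\|^2 = h$. So, even if the decomposition is
infinite, there is a finite set $\tau$ such that
\begin{equation}                                               \label{tau}
  \|y_j\|^2 > t \, \frac{h}{n} \, \|x_j\|^2 \ \ \mbox{for $j \in \tau$},
  \qquad
  \sum_{j \in \tau} \|y_j\|^2 \ge (1-2t) h.
\end{equation}
Every subset of $\tau$ satisfies (ii). To obtain (i) we use the following
lemma, which is proved below.

\begin{lemma}                                               \label{select}
  Let $(y_j)_{j \in \tau}$ be finitely many nonzero vectors with
  $\sum y_j \otimes y_j \le \id$, and put $h_0 = \sum \|y_j\|^2$.
  For any $\mu > 0$ and $0 < t < 1$ there is a set $\s \subset \tau$ with
  $$
  |\s| \ge \frac{(1-t) \, h_0}{1 + \mu(1+\mu)(1 + 1/t)}
  $$
  such that the Gram matrix $G_\s$ of $(y_j / \|y_j\|)_{j \in \s}$
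  satisfies
  \begin{equation}                                        \label{spectrum}
    \frac{\mu}{1+\mu} \, I \le G_\s \le \frac{1+\mu}{\mu} \, I.
  \end{equation}
\end{lemma}

Choose $\mu > 0$ with $\mu(1+\mu) = t^2$. Then
$$
  |\s| \ge \frac{(1-t)(1-2t)}{1+t+t^2} \, h
       \ge (1-t)^2 (1-2t) h \ge (1-\e) h.
$$
Since $\mu \le t^2$, the equivalence constant is at most
$(1+\mu)/\mu = 1 + (1+\mu)/t^2 \le 2 + 16/\e^2$.
\epf

\noindent{\bf Proof of Lemma \ref{select}.}\ \
For $\s \subset \tau$ consider the matrices
$$
  A_\s = (1+\mu) G_\s - \mu I, \qquad B_\s = (1+\mu) I - \mu G_\s.
$$
Both have ones on the diagonal. Call $\s$ {\em admissible} if both are
positive definite. The empty set is admissible, so are all subsets of an
admissible set, and every admissible set satisfies (\ref{spectrum}).
Fix an admissible $\s$ which maximizes
$$
  F(\s) = t^{-|\s|} \det A_\s \det B_\s.
$$
Put $k = |\s|$, and drop the subscript $\s$ from $G$, $A$ and $B$.

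\medskip
{\em Deleting an index.}
Let $i \in \s$. By Lemma \ref{Schur}(b), the numbers
$\alpha_i = (A^{-1})_{ii}$ and $\beta_i = (B^{-1})_{ii}$ are at least $1$,
and
$$
  t \alpha_i \beta_i = F(\s \setminus \{i\}) / F(\s) \le 1.
$$
Hence $\alpha_i + \beta_i \le 1 + \alpha_i \beta_i \le 1 + 1/t$.
Summing over $i$,
\begin{equation}                                            \label{delete}
  \trace A^{-1} + \trace B^{-1} \le (1 + 1/t) \, k.
\end{equation}

{\em Adding an index.}
For $j \in \tau$ let $u_j = y_j / \|y_j\|$ and
$g_j = (\ip{u_i}{u_j})_{i \in \s} \in \R^\s$, and define the nonnegative
numbers
$$
  p_j = (1+\mu)^2 \ip{A^{-1} g_j}{g_j}, \qquad
  q_j = \mu^2 \ip{B^{-1} g_j}{g_j}.
$$
We claim that
\begin{equation}                                               \label{add}
  p_j + q_j \ge 1 - t \qquad \mbox{for every $j \in \tau$.}
\end{equation}
We may assume that $p_j < 1$ and $q_j < 1$. Appending $u_j$ to the system
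$(u_i)_{i \in \s}$ borders $A$ by the vector $(1+\mu) g_j$, and $B$ by the
vector $-\mu g_j$. By Lemma \ref{Schur}(a), both matrices stay positive
definite. In particular, the Gram matrix of the extended system is
invertible, so $j \notin \s$. Thus $\s \cup \{j\}$ is admissible, and
$$
  1 - p_j - q_j \le (1-p_j)(1-q_j)
    = t \, F(\s \cup \{j\}) / F(\s) \le t,
$$
as claimed.

\medskip
{\em Averaging.}
For $a \in \R^\s$ and $z = \sum_{i \in \s} a_i u_i$ we have
$$
  \sum_{j \in \tau} \|y_j\|^2 \ip{g_j}{a}^2
    = \sum_{j \in \tau} \ip{y_j}{z}^2 \le \|z\|^2 = \ip{Ga}{a}.
$$
This means that $\sum \|y_j\|^2 \, g_j \otimes g_j \le G$. Therefore, for
every positive definite $M$,
\begin{equation}                                           \label{average}
  \sum_{j \in \tau} \|y_j\|^2 \ip{M g_j}{g_j} \le \trace (MG).
\end{equation}
Multiply (\ref{add}) by $\|y_j\|^2$ and sum over $j$. Using
(\ref{average}), and then the identities $(1+\mu) G = A + \mu I$ and
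$\mu G = (1+\mu) I - B$, we get
\begin{align*}
  (1-t) h_0
   &\le (1+\mu)^2 \trace (A^{-1} G) + \mu^2 \trace (B^{-1} G)  \\
   &= (1+\mu) \big( k + \mu \trace A^{-1} \big)
        + \mu \big( (1+\mu) \trace B^{-1} - k \big)            \\
   &= k + \mu (1+\mu) \big( \trace A^{-1} + \trace B^{-1} \big).
\end{align*}
Together with (\ref{delete}), this is the required bound on $k$.
The lemma, and with it Theorem \ref{main}, is proved.
\epf


\section{Restricted invertibility}                         \label{SecInvert}

The short proof costs nothing in the constants. Another choice of the
parameters in Lemma \ref{select} gives a two-sided form of the
Bourgain-Tzafriri principle.

\begin{corollary}                                           \label{columns}
  Let $U$ be a nonzero matrix with columns $y_j$, let
  $h = \|U\|_\HS^2 / \|U\|^2$ and $0 < r < 1$. Then there is a set $\s$ of
  nonzero columns with $|\s| \ge (1-r)^2 h / (1+r^4)$ such that,
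  for all scalars $(a_j)$,
  $$
  r \Big( \sum_{j \in \s} a_j^2 \Big)^{1/2}
    \le \Big\| \sum_{j \in \s} a_j \frac{y_j}{\|y_j\|} \Big\|
    \le \frac1r \Big( \sum_{j \in \s} a_j^2 \Big)^{1/2}.
  $$
\end{corollary}

\pf
Apply Lemma \ref{select} to the nonzero columns of $U / \|U\|$, with
$\mu = r^2 / (1-r^2)$ and $t = r/(1+r)$. Then $\mu / (1+\mu) = r^2$ and
$$
  \frac{1-t}{1 + \mu(1+\mu)(1+1/t)}
    = \frac{(1-r)^2 (1+r)}{1 + r + r^4}
    \ge \frac{(1-r)^2}{1+r^4}.
$$
\epf

Theorem 1.1 of \cite{Y}, written with $r = \e/(2-\e)$, gives the same two
inequalities with the smaller cardinality $(1-r)^2 h / (1+r)^2$.
For columns of equal length, \cite{S-S} gives the left inequality alone with
cardinality $\lfloor (1-r)^2 h \rfloor$. So, compared with \cite{S-S}, the
upper estimate costs at most the factor $1 + r^4$.


\section{The equivalence constant}                          \label{SecConst}

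The two determinants need not enter $F$ with the same power. Giving more
weight to the second one improves the order $\e^{-2}$ obtained in \cite{Y}
and above.

\begin{proposition}                                          \label{better}
  Theorem \ref{main} holds with
  $$
  C(\e) = 2 \, (8/\e)^{3/2} \sqrt{\log (8/\e)}
  $$
  in (i), and with $1/\sqrt{8}$ in place of $1/2$ in (ii).
\end{proposition}

\pf
Put $t = \e/8$ and choose $\tau$ as in (\ref{tau}); this takes care of
(ii). Let $s = \log (1/t) > 1$, $\nu = t^2$ and $\mu = t/s$. We follow the
proof of Lemma \ref{select}, now with
$$
  A_\s = (1+\nu) G_\s - \nu I, \qquad B_\s = (1+\mu) I - \mu G_\s,
$$
$$
  F(\s) = t^{-|\s|} \det A_\s \, (\det B_\s)^s.
$$
Let $\s$ be an admissible maximizer of $F$, and $k = |\s|$.

Deleting an index gives $\alpha_i \beta_i^s \le 1/t$. As
$\alpha_i, \beta_i \ge 1$, it follows that $\alpha_i \le 1/t$ and
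$\beta_i \le t^{-1/s} = e$. Thus $\trace A^{-1} \le k/t$ and
$\trace B^{-1} \le ek$.

Next, let $p_j = (1+\nu)^2 \ip{A^{-1} g_j}{g_j}$ and
$q_j = \mu^2 \ip{B^{-1} g_j}{g_j}$. Then $p_j + s q_j \ge 1-t$ for every
$j \in \tau$. This is clear unless $p_j, q_j < 1$. In that case, as before,
$j \notin \s$ and $\s \cup \{j\}$ is admissible, so by maximality and
Bernoulli's inequality
$$
  t \ge (1-p_j)(1-q_j)^s \ge (1-p_j)(1 - s q_j) \ge 1 - p_j - s q_j.
$$

Averaging by means of (\ref{average}) and (\ref{tau}), and recalling that
$\mu \le t \le 1/8$, we obtain
\begin{align*}
  (1-t)(1-2t) h
   &\le (1+\nu) \big( k + \nu \trace A^{-1} \big)
        + s\mu \big( (1+\mu) \trace B^{-1} - k \big)           \\
   &\le k \Big( (1+t^2)(1+t) + t \big( e(1+t) - 1 \big) \Big)
    \le (1+4t) k.
\end{align*}
Hence $k \ge (1-7t) h \ge (1-\e) h$. By admissibility, the spectrum of
$G_\s$ lies between $(1 + t^{-2})^{-1}$ and $1 + s/t$. So the equivalence
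constant is at most $\sqrt{(1+t^{-2})(1+s/t)} \le 2 t^{-3/2} \sqrt{s}$.
\epf

For $T = \id$ and a John decomposition, Proposition \ref{better} yields at
least $(1-\e) n$ contact points of the unit ball of any $n$-dimensional
normed space with its maximal volume ellipsoid which are
$C(\e)$-equivalent, in the euclidean norm of that ellipsoid, to an
orthonormal system. We do not claim that the exponent $3/2$ is optimal.


\end{document}
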